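\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\X}{\mathbb X}
\newcommand{\Y}{\mathbb Y}
\newcommand{\W}{\mathbb W}
\newcommand{\LP}{\mathcal P}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\V}{\mathcal V}
\newcommand{\U}{\mathcal U}
\newcommand{\f}{\mathbf f}
\newcommand{\tN}{\widetilde{\mathcal N}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}

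\title{Global $L^3$ Well-Posedness for the Stochastic Tamed Navier--Stokes Equations with Rough Noise and Weak Taming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the tamed Navier--Stokes equations on $\R^3$ with multiplicative Wiener and compensated Poisson noise are globally well posed in $L^3_\sigma$, for all measurable initial data, when the noise coefficients are merely Lipschitz on $L^3_\sigma$. This removes the $H^1$ smoothing hypothesis from a theorem of Podder and Kumar. We also need less taming. If $\nu$ is the viscosity and $\beta$ the asymptotic slope of the taming function, then $\nu\beta\ge1/24$ suffices in place of $\nu\beta\ge1/2$. For the damping $\beta|u|^2u$ the condition $\nu\beta\ge1/27$ suffices, which also improves the deterministic threshold $1/4$ of Hajduk and Robinson. When $\nu\beta>1/4$, the third moment of the critical norm is bounded by a constant times $1+\E\|u_0\|_3^3$.
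\end{abstract}

\noindent\emph{Keywords:} stochastic Navier--Stokes equations; cubic damping; critical spaces; vortex stretching.

\noindent\emph{MSC 2020:} 60H15, 35Q30, 35R60, 76D05.

\tableofcontents

\section{Introduction}

A cubic damping term scales exactly like the convection in the three-dimensional Navier--Stokes equations. Known proofs of global regularity therefore need its coefficient to be large. They also differentiate the equation or compare two solutions in $L^2$, and neither operation is directly available when the noise takes values only in the critical space $L^3$. This paper addresses both restrictions for
\begin{equation}\label{eq:main}
\begin{cases}
\mathrm du=\bigl[\nu\Delta u-\LP\diver(u\otimes u)-\LP\T(u)\bigr]\dd t
+\Sigma(t,u(t-))\dd W+\displaystyle\int_Z\mathcal G(t,u(t-),z)\,\tN(\mathrm dt,\mathrm dz),\\
\diver u=0,\qquad u(0)=u_0\in L^3_\sigma(\R^3).
\end{cases}
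\end{equation}
Here $\nu>0$, $\LP$ is the Leray projection, and $\T(u)=g(|u|^2)u$. We measure the strength of the taming by
\[
\beta_g:=\liminf_{r\to\infty}\frac{g(r)}r .
\]

\subsection{Related literature}

The $L^3$ theory of mild solutions goes back to Kato \cite{Kato}. R\"ockner and Zhang \cite{RZ1,RZ2} introduced the tamed equations, with $\nu\beta_g=1$, and solved them globally in Sobolev spaces, with and without Wiener noise. The stochastic $H^1$ theory was developed further in \cite{AV,BD,DZ}.

For the deterministic damping $\beta|u|^{r-1}u$, global strong solutions exist for every $\beta>0$ if $r>3$ \cite{CJ,ZWL}. The critical case $r=3$ was considered by Zhou \cite{Zhou}. Hajduk and Robinson \cite{HR} proved global regularity on the torus for $r=3$ under the condition $4\nu\beta\ge1$; see \cite{JB} for the whole space and \cite{KGM} for a recent account. We know of no earlier result for arbitrary data below this threshold. Constructions of finite-energy solutions by monotonicity, with or without noise, assume $2\nu\beta\ge1$ \cite{GM,Mohan}.

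The closest work is that of Podder and Kumar. After treating data in $L^p\cap L^2$, $p>3$, in \cite{PK2}, they studied \eqref{eq:main} in \cite{PK}. They proved local well-posedness for noise coefficients that are Lipschitz on $L^3_\sigma$, which is their hypothesis (L). Their global result \cite[Theorem 2.3]{PK} has two more hypotheses. Hypothesis (T) forces $\nu\beta_g\ge1/2$. Hypothesis (G) requires the noise coefficients to be Lipschitz from $L^3_\sigma$ into $H^1_\sigma$.

\subsection{The global problem and its scope}

Under (G) the noise must gain one derivative and improve spatial decay. This excludes the linear noise $u\dd W$ and most coefficients that act pointwise. We show that (G) can be dropped, so that the global theory holds for exactly the noises of the local theory. We also reduce the required taming by a factor of more than twelve.

One would like to allow every $\beta_g>0$. Our estimate on the size of the noise coefficients holds in that generality, but our regularity argument does not, and the remaining range is left open. Some taming is necessary, by the forced blow-up result of \cite{OpenAI,LR}; see Example~\ref{ex:untamed}. It is not clear that every $\beta_g>0$ should suffice. Lei and Ren \cite[Section 1.3]{LR} report that Alp\"oge and Buckmaster have announced a discretely self-similar singularity for the untamed equations, and such a singularity might survive a small scale-invariant perturbation. We make no claim about this.

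\subsection{Main results and proof strategy}

Set
\[
\kappa_0=\frac1{19+\sqrt{33}}<\frac1{24},\qquad \kappa_1=\frac1{17+\sqrt{105}}<\frac1{27}.
\]
Theorem~\ref{thm:global} gives global well-posedness under (L) when $\nu\beta_g>\kappa_0$. If $g$ is linear up to a bounded error, $\nu\beta_g>\kappa_1$ is enough. Theorem~\ref{thm:moment} bounds the third moment of the critical norm when $\nu\beta_g>1/4$. This covers every taming function admitted in \cite{PK}, where no such bound is given.

The proof of global existence has three parts.

The first is a new bound for vortex stretching (Theorem~\ref{thm:stretch}). The threshold $1/4$ comes from applying the Cauchy--Schwarz inequality to $\int(u\cdot\nabla)u\cdot\Delta u$. We write this integral instead as a pairing of $u\times\nabla u$ with the symmetric gradient of the vorticity, and we use a pointwise sum-of-squares identity. Rewriting the stretching term modulo divergences is an idea that goes back to Betchov \cite{Betchov}.

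The second part is deterministic (Theorem~\ref{thm:path}). Near a possible singular time we split the solution into a small critical solution $w$ and an $H^1$ field $v$, in the manner of \cite{Calderon,GIP}. The difficult term is $(v\cdot\nabla)w$. We estimate it by taking time norms before space norms: the gradient of the stochastic convolution lies in $L^3_xL^2_t$, while $v\in L^6_xL^\infty_t$. For Wiener noise, square-function bounds of this kind appear in \cite{NVWgamma}.

The third part shows that the noise coefficients stay integrable up to the lifetime (Proposition~\ref{prop:apriori}). We apply Calder\'on's splitting by amplitude \cite{Calderon} to the noise as well as to the datum. The resulting estimate is linear in the third moments, so Gronwall's lemma applies.

For Theorem~\ref{thm:moment} we use the same splitting at all dyadic levels and interpolate between an $L^2$ Lipschitz estimate and an $L^4$ bound. This is nonlinear interpolation in the spirit of Tartar \cite{Tartar}.

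\subsection{Organization of the paper}

Section~\ref{sec:2} states the results and proves the stretching inequality. Section~\ref{sec:3} contains the linear estimates, and Section~\ref{sec:4} the pathwise regularity theorem. Section~\ref{sec:5} controls the noise coefficients. Global existence and the moment bound are proved in Section~\ref{sec:6}. Section~\ref{sec:7} treats continuous dependence and examples.

\section{Functional setting, hypotheses, and main results}\label{sec:2}

\subsection{Spatial setting and notation}

Function spaces are over $\R^3$, and the subscript $\sigma$ indicates divergence-free fields. Let $E=L^3_\sigma$ and $S(t)=e^{\nu t\Delta}$, and write $(\cdot,\cdot)$ for the $L^2$ pairing. Our conventions are $(\nabla v)_{ij}=\partial_jv_i$ and $\diver(a\otimes b)=(a\cdot\nabla)b$ for solenoidal $a$. For an interval $I$ put
\[
\|v\|_{p,I}=\|v\|_{L^p(I\times\R^3)},\qquad
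\|v\|_{L^p_xL^q_t(I)}=\bigl\|\,\|v(\cdot,x)\|_{L^q(I)}\bigr\|_{L^p_x}.
\]
The critical space $\X(I)$ consists of the c\`adl\`ag functions $v:I\to E$ with
\[
\|v\|_{\X(I)}=\sup_{t\in I}\|v(t)\|_3+\|v\|_{5,I}<\infty,
\]
and $\X_T=\X([0,T])$. We use the Duhamel operators
\[
\mathcal K_sF(t)=\int_s^tS(t-r)\LP\diver F(r)\dd r,\qquad
\mathcal H_sf(t)=\int_s^tS(t-r)\LP f(r)\dd r,
\]
and $\D_s(u)=\mathcal K_s(u\otimes u)+\mathcal H_s\T(u)$. For $v\in H^2$ let
\[
Q(v)=\int|v|^2|\nabla v|^2\dd x .
\]
Sobolev's inequality for $|v|^2$ gives
\begin{equation}\label{eq:L12}
\|v\|_{12}^4\le CQ(v).
\end{equation}

\subsection{Probabilistic setting and hypotheses}

Fix a stochastic basis satisfying the usual conditions. It carries a cylindrical Wiener process $W$ on a separable Hilbert space $\U$ with orthonormal basis $(e_k)$. It also carries an independent Poisson random measure $\mathcal N$ with compensator $\mathrm dt\,\mu(\mathrm dz)$, where $\mu$ is a $\sigma$-finite measure on $Z$. We write $\tN$ for the compensated measure, $\gamma(\U;E)$ for the $\gamma$-radonifying operators, and $\mathcal J=L^2(Z;L^3)\cap L^3(Z;L^3)$.

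\paragraph{Taming hypothesis $(\mathrm T_+)$.}
The function $g:[0,\infty)\to[0,\infty)$ is Lipschitz and nondecreasing, $g(0)=0$, and $\beta_g>0$.

\paragraph{Noise hypothesis (L).}
The coefficients $\Sigma$ and $\mathcal G$ take values in $\gamma(\U;E)$ and $E$. They are jointly strongly measurable, with the predictable $\sigma$-field in $(\omega,t)$. For every $T$ there are constants $K_T,L_T$ such that, for almost every $(\omega,t)\in\Omega\times[0,T]$ and all $v,w\in E$,
\begin{align*}
\|\Sigma(t,v)-\Sigma(t,w)\|_{\gamma(\U;E)}+\|\mathcal G(t,v,\cdot)-\mathcal G(t,w,\cdot)\|_{\mathcal J}&\le L_T\|v-w\|_3,\\
\|\Sigma(t,0)\|_{\gamma(\U;E)}+\|\mathcal G(t,0,\cdot)\|_{\mathcal J}&\le K_T.
\end{align*}

Constants $C$ may depend on $\nu$ and $g$. Constants $C_T$ may also depend on $T,K_T,L_T$.

\subsection{Critical mild solutions and main results}

We use the solution class of \cite{PK}.

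\begin{definition}
Let $u_0\in L^0(\Omega,\mathcal F_0;E)$. A \emph{local solution} with lifetime $\zeta$ is an adapted process $u$ on $[0,\zeta)$ for which there are bounded stopping times $0<\tau_n<\zeta$, $\tau_n\uparrow\zeta$, such that almost surely $u\in\X([0,\tau_n])$ and, on $[0,\tau_n]$,
\begin{align*}
u(t)={}&S(t)u_0-\D_0(u)(t)+\int_0^t\mathbf 1_{\{s\le\tau_n\}}S(t-s)\Sigma(s,u(s-))\dd W(s)\\
&+\int_0^t\!\!\int_Z\mathbf 1_{\{s\le\tau_n\}}S(t-s)\mathcal G(s,u(s-),z)\,\tN(\mathrm ds,\mathrm dz).
\end{align*}
The stochastic convolutions are taken in their c\`adl\`ag versions. The solution is \emph{maximal} if it has no proper extension.
\end{definition}

We quote the following local theory. It uses neither (T) nor (G).

\begin{proposition}[{\cite[Lemmas 3.1--3.3, Theorem 2.2, Proposition 4.3]{PK}}]\label{prop:local}
Assume \textup{(L)}, and let $g$ be Lipschitz with $g(0)=0$.
\begin{enumerate}
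\item[(i)] On an interval $I$ with left endpoint $s$, for $a\in E$,
\[
\|S(\cdot-s)a\|_{\X(I)}\le C\|a\|_3,\quad \|\mathcal K_sF\|_{\X(I)}\le C\|F\|_{5/2,I},\quad \|\mathcal H_sf\|_{\X(I)}\le C\|f\|_{5/3,I}.
\]
All three functions are continuous in $E$.
\item[(ii)] Every $u_0\in L^0(\Omega,\mathcal F_0;E)$ has a pathwise unique maximal solution. Its lifetime $\tau_*$ satisfies $\P(\tau_*<\infty,\ \int_0^{\tau_*}\|u\|_5^5\dd t<\infty)=0$.
\item[(iii)] Let $u,u'$ be solutions on $[0,T]$ with the same coefficients and noises. Let $\rho$ be the minimum of $T$ and the first $t$ for which
\[
\sup_{s\le t}\bigl(\|u(s)\|_3+\|u'(s)\|_3\bigr)+\bigl(\|u\|_{5,[0,t]}^5+\|u'\|_{5,[0,t]}^5\bigr)^{1/5}\ge M.
\]
Then $\E[\|u-u'\|_{\X_\rho}^3\mid\mathcal F_0]\le C_{T,M}\|u_0-u_0'\|_3^3$.
\end{enumerate}
\end{proposition}

\begin{theorem}[Global well-posedness]\label{thm:global}
Assume $(\mathrm T_+)$, \textup{(L)}, and one of the following conditions:
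\begin{enumerate}
\item[(a)] $\nu\beta_g>\kappa_0$;
\item[(b)] $g(r)-\beta_gr$ is bounded and $\nu\beta_g>\kappa_1$.
\end{enumerate}
Then $\tau_*=\infty$ almost surely for every $u_0\in L^0(\Omega,\mathcal F_0;E)$. Thus \eqref{eq:main} has a pathwise unique solution on the given stochastic basis, with paths in $\X_T$ for every $T$. It satisfies
\begin{equation}\label{eq:intbound}
\E\int_0^T\|u(t)\|_3^3\dd t\le C_T\bigl(1+\E\|u_0\|_3^3\bigr).
\end{equation}
If $u_0^n\to u_0$ in $E$ in probability, then $\|u^n-u\|_{\X_T}\to0$ in probability for every $T$.
\end{theorem}

\begin{theorem}[Critical moment bound]\label{thm:moment}
Assume $(\mathrm T_+)$, \textup{(L)} and $\nu\beta_g>1/4$. Then
\[
\E\|u\|_{\X_T}^3\le C_T\bigl(1+\E\|u_0\|_3^3\bigr).
\]
\end{theorem}

The growth in the datum is optimal, since $\|u\|_{\X_T}\ge\|u_0\|_3$.

\begin{theorem}[Vortex stretching]\label{thm:stretch}
Let $v$ be a solenoidal $H^2$ field on $\R^3$ or $\mathbb T^3$, and let $\Pi(v)=((v\cdot\nabla)v,\Delta v)$. Then
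\begin{align}
\Pi(v)^2&\le4\kappa_0\|\Delta v\|_2^2\,Q(v),\label{eq:s0}\\
\Pi(v)^2&\le4\kappa_1\|\Delta v\|_2^2\bigl(Q(v)+2\|(\nabla v)^{\mathsf T}v\|_2^2\bigr).\label{eq:s1}
\end{align}
Consequently, if $\nu\beta\ge\kappa_1$, the equations
\[
\partial_tu+(u\cdot\nabla)u+\nabla p=\nu\Delta u-\beta|u|^2u,\qquad\diver u=0,
\]
have a global strong solution on either domain for every solenoidal $H^1$ datum, and $\|\nabla u(t)\|_2$ is nonincreasing.
\end{theorem}

We do not claim that $\kappa_0$ and $\kappa_1$ are the best constants.

\subsection{Vorticity cancellations and taming estimates}

\begin{proof}[Proof of Theorem~\ref{thm:stretch}]
All terms in \eqref{eq:s0} and \eqref{eq:s1} are continuous on $H^2$. We may therefore take $v$ smooth, and compactly supported in the case of $\R^3$. Put
\[
A=\nabla v,\qquad\omega=\curl v,\qquad D=\|\Delta v\|_2=\|\nabla\omega\|_2,\qquad B_{ij}=(v\times\partial_jv)_i,
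\]
and let $B^\circ$ be the symmetric trace-free part of $B$.

\emph{Step 1: integral identities.} We have $Av=(v\cdot\nabla)v=\omega\times v+A^{\mathsf T}v$. The field $A^{\mathsf T}v=\frac12\nabla|v|^2$ is orthogonal to $\Delta v$. Hence
\begin{equation}\label{eq:first}
\Pi^2\le D^2\|Av+tA^{\mathsf T}v\|_2^2\qquad(t\in\R).
\end{equation}
Since $\Delta v=-\curl\omega$ and $\curl(\omega\times v)=(v\cdot\nabla)\omega-(\omega\cdot\nabla)v$, we also have
\[
\Pi=\int(\omega\times v)\cdot\Delta v=\int(\omega\cdot\nabla)v\cdot\omega .
\]
Integrate by parts, using $\diver(a\times b)=b\cdot\curl a-a\cdot\curl b$ in the second line:
\begin{align*}
\int\partial_j\omega_i\,B_{ij}&=-\int\omega\cdot(v\times\Delta v)=-\Pi,\\
\int\partial_i\omega_j\,B_{ij}&=-\int\omega_j\bigl(\partial_jv\cdot\omega-v\cdot\partial_j\omega\bigr)=-2\Pi .
\end{align*}
Because $\diver\omega=0$, the matrix $H=\frac12(\nabla\omega+(\nabla\omega)^{\mathsf T})$ is trace-free and $\|H\|_2^2=D^2/2$. Thus $\int H:B^\circ=-\frac32\Pi$, and
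\begin{equation}\label{eq:second}
\tfrac92\Pi^2\le D^2\|B^\circ\|_2^2 .
\end{equation}
Finally, the function
\[
N=|v|^2\operatorname{tr}(A^2)+2Av\cdot A^{\mathsf T}v=\diver\bigl(|v|^2Av\bigr)
\]
has integral zero.

\emph{Step 2: a pointwise identity.} For $0\le\alpha\le\frac12$ put $k_\alpha=1-8\alpha^2/(1-\alpha)$. We claim that
\begin{equation}\label{eq:sos}
\begin{aligned}
|v|^2|A|^2+\alpha N={}&(1+\alpha)|B^\circ|^2+\frac{1-\alpha}2\Bigl|Av+\frac{4\alpha}{1-\alpha}A^{\mathsf T}v\Bigr|^2\\
&+\frac{1-2\alpha}3(v\cdot\omega)^2+k_\alpha|A^{\mathsf T}v|^2 .
\end{aligned}
\end{equation}
This is an algebraic identity in a vector $v$ and a trace-free matrix $A$. By rotation and homogeneity we may take $v=(0,0,1)$. Write
\[
A=\begin{pmatrix}A_0+\rho J-\frac d2I&p\\q^{\mathsf T}&d\end{pmatrix},\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},
\]
with $A_0$ symmetric and trace-free, $p,q\in\R^2$ and $\rho,d\in\R$. Then $Av=(p,d)$, $A^{\mathsf T}v=(q,d)$, $v\cdot\omega=2\rho$, and
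\[
B=\begin{pmatrix}JA_0-\rho I-\frac d2J&Jp\\0&0\end{pmatrix}.
\]
The matrix $JA_0$ is symmetric and trace-free. Therefore
\begin{align*}
|B^\circ|^2&=|A_0|^2+\tfrac23\rho^2+\tfrac12|p|^2,\\
|A|^2&=|A_0|^2+2\rho^2+\tfrac32d^2+|p|^2+|q|^2,\\
N&=|A_0|^2-2\rho^2+\tfrac72d^2+4p\cdot q .
\end{align*}
Both sides of \eqref{eq:sos} equal
\[
(1+\alpha)|A_0|^2+2(1-\alpha)\rho^2+\tfrac{3+7\alpha}2d^2+|p|^2+4\alpha\,p\cdot q+|q|^2 .
\]

\emph{Step 3: conclusion.} Integrate \eqref{eq:sos}, drop the term in $v\cdot\omega$, and apply \eqref{eq:first} and \eqref{eq:second}. This gives
\[
(5+4\alpha)\Pi^2\le D^2\bigl(Q(v)-k_\alpha\|A^{\mathsf T}v\|_2^2\bigr).
\]
The choice $\alpha=(\sqrt{33}-1)/16$ gives $k_\alpha=0$ and proves \eqref{eq:s0}. The choice $\alpha=(\sqrt{105}-3)/16<\frac12$ gives $k_\alpha=-2$ and proves \eqref{eq:s1}.

For the last assertion, the nonlinearity is Lipschitz from bounded sets of $H^1$ into $H^{-1/2}$. The standard local strong solution therefore continues while its $H^1$ norm stays bounded. Its $L^2$ norm is nonincreasing, and by \eqref{eq:s1}
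\[
\frac12\frac{\mathrm d}{\mathrm dt}\|\nabla u\|_2^2=\Pi(u)-\nu\|\Delta u\|_2^2-\beta\bigl(Q(u)+2\|(\nabla u)^{\mathsf T}u\|_2^2\bigr)\le0 .\qedhere
\]
\end{proof}

Call $\beta>0$ \emph{admissible} if $g(r)\ge\beta r-c$ for some $c\ge0$ and all $r\ge0$. Every $\beta\in(0,\beta_g)$ is admissible.

\begin{lemma}[Taming estimates]\label{lem:taming}
Assume $(\mathrm T_+)$ and let $\beta$ be admissible. For $a,b\in\R^3$,
\begin{align}
|\T(a)-\T(b)|&\le C(|a|^2+|b|^2)|a-b|,\label{eq:t1}\\
|\T(a+b)-\T(a)-\T(b)|&\le C(|a|^2|b|+|a||b|^2),\label{eq:t2}\\
(\T(a)-\T(b))\cdot(a-b)&\ge\bigl(\beta\bigl|\tfrac{a+b}2\bigr|^2-c\bigr)|a-b|^2.\label{eq:t3}
\end{align}
There is also a function $g_0$ with Lipschitz derivative such that
\begin{equation}\label{eq:g0}
g_0(0)=0,\qquad0\le g_0'\le C,\qquad g_0(r)\ge\beta r,\qquad|g-g_0|\le C.
\end{equation}
Put $\T_0(a)=g_0(|a|^2)a$. Under condition \textup{(a)} or \textup{(b)} of Theorem~\ref{thm:global}, one can choose $\beta$, $g_0$ and $\eta>0$ so that
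\begin{equation}\label{eq:coercive}
\bigl(\nu\Delta v-(v\cdot\nabla)v-\T_0(v),\Delta v\bigr)\ge\eta\bigl(\|\Delta v\|_2^2+Q(v)\bigr)\qquad(v\in H^2_\sigma).
\end{equation}
\end{lemma}

\begin{proof}
Write $g_a=g(|a|^2)$. As in \cite[Lemma 2.5]{PK}, the identity
\[
2(\T(a)-\T(b))=(g_a+g_b)(a-b)+(g_a-g_b)(a+b)
\]
gives \eqref{eq:t1}. It also gives \eqref{eq:t3}, because $(g_a-g_b)(|a|^2-|b|^2)\ge0$. For \eqref{eq:t2}, assume $|b|\le|a|$ and apply \eqref{eq:t1} to the pairs $(a+b,a)$ and $(b,0)$.

Let $\hat g(r)=\beta r$ for real $r\le1$ and $\hat g(r)=\max\{\beta r,g(r-1)\}$ for $r\ge1$. Then $g_0(r)=\frac12\int_{r-1}^{r+1}\hat g$ satisfies \eqref{eq:g0}. For any $g_0$ as in \eqref{eq:g0},
\begin{equation}\label{eq:parts}
-(\T_0(v),\Delta v)=\int g_0(|v|^2)|\nabla v|^2+2g_0'(|v|^2)|(\nabla v)^{\mathsf T}v|^2\dd x\ge\beta Q(v).
\end{equation}
The form $\nu x^2-2\sqrt\kappa\,xy+\beta y^2$ is positive definite when $\nu\beta>\kappa$. In case (a), choose $\beta\in(\kappa_0/\nu,\beta_g)$ and use \eqref{eq:s0}. In case (b), choose $\beta=\beta_g$ and $g_0(r)=\beta r$, and use \eqref{eq:s1} with the equality in \eqref{eq:parts}.
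\end{proof}

The map $\T_0$ is the gradient of the convex function $G(a)=\frac12\int_0^{|a|^2}g_0$, and $|D^2G(a)|\le C|a|^2$. We write $\V(v)=\int G(v)\dd x$, so that
\begin{equation}\label{eq:V}
\tfrac\beta4\|v\|_4^4\le\V(v)\le C\|v\|_4^4 .
\end{equation}

\section{Critical evolution estimates}\label{sec:3}

We begin with the deterministic operators.

\begin{lemma}[The nonlinear Duhamel term]\label{lem:duhamel}
Let $I$ be a bounded interval with left endpoint $s$, and let $\|u\|_{5,I},\|u'\|_{5,I}\le m$. Then
\begin{align}
\|\D_s(u)-\D_s(u')\|_{\X(I)}&\le C(m+m^2)\|u-u'\|_{5,I},\label{eq:lip}\\
\|\nabla\D_s(u)\|_{5/2,I}&\le C(m^2+m^3).\label{eq:grad}
\end{align}
If $u\in\X(I)$, then $\LP[\diver(u\otimes u)+\T(u)]\in L^2(I;H^{-1})$, and hence $\D_s(u)\in C(I;L^2_\sigma)\cap L^2(I;H^1_\sigma)$.
\end{lemma}

\begin{proof}
Proposition~\ref{prop:local}(i) and \eqref{eq:t1} give \eqref{eq:lip}. The operator $\nabla\mathcal K_s$ is bounded on $L^{5/2}(I\times\R^3)$ by maximal regularity for the heat equation. Since $\|\nabla S(t)\LP\|_{L^{5/3}\to L^{5/2}}\le Ct^{-4/5}$, fractional integration in time gives $\|\nabla\mathcal H_sf\|_{5/2,I}\le C\|f\|_{5/3,I}$. This proves \eqref{eq:grad}.

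Finally, $\|u\|_4^8\le\|u\|_3^3\|u\|_5^5$ and $\|u\|_{18/5}^{12}\le\|u\|_3^7\|u\|_5^5$. So $u\otimes u\in L^2(I;L^2)$ and $\T(u)\in L^2(I;L^{6/5})$, and $L^{6/5}\subset H^{-1}$.
\end{proof}

For a compact interval $J$, let $\W(J)=H^1(J;L^2_\sigma)\cap L^2(J;H^2_\sigma)\subset C(J;H^1_\sigma)$, with norm
\[
\|v\|_{\W(J)}^2=\sup_J\|v\|_{H^1}^2+\|\Delta v\|_{2,J}^2+\|\partial_tv\|_{2,J}^2 .
\]
For any interval $J$, let $\Y(J)$ be the sum space $L^3_xL^2_t(J)+L^{5/2}(J\times\R^3)$.

\begin{lemma}[Mixed-norm product estimate]\label{lem:product}
With constants independent of $J$,
\begin{gather*}
\|v\|_{10,J}+\|\nabla v\|_{10/3,J}+\|v\|_{L^6_xL^\infty_t(J)}\le C\|v\|_{\W(J)},\\
\bigl\||v||H|\bigr\|_{2,J}\le C\|v\|_{\W(J)}\|H\|_{\Y(J)} .
\end{gather*}
\end{lemma}

\begin{proof}
The first two terms are bounded by integrating the Gagliardo--Nirenberg inequalities
\[
\|v\|_{10}^{10}\le C\|\nabla v\|_2^8\|\Delta v\|_2^2,\qquad\|\nabla v\|_{10/3}^{10/3}\le C\|\nabla v\|_2^{4/3}\|\Delta v\|_2^2 .
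\]
For almost every $x$ the function $v(\cdot,x)$ is absolutely continuous. With $s=\min J$ we obtain
\[
\int\sup_{t\in J}|v(t,x)|^6\dd x\le\|v(s)\|_6^6+6\|v\|_{10,J}^5\|\partial_tv\|_{2,J}\le C\|v\|_{\W(J)}^6 .
\]
The product estimate follows from H\"older's inequality, since $\frac16+\frac13=\frac1{10}+\frac25=\frac12$.
\end{proof}

\begin{lemma}[Persistence of $H^1$ regularity]\label{lem:persist}
Let $J=[s,s']$. On $J\times\R^3$, let $b,w\in L^5$ with $b$ solenoidal and $\nabla w\in\Y(J)$. Let $M\in L^{5/2}$ be matrix-valued and let $f\in L^2$. If $v_s\in H^1_\sigma$, and $v\in L^5(J\times\R^3)$ satisfies
\[
v=S(\cdot-s)v_s-\mathcal K_s(b\otimes v+v\otimes w)-\mathcal H_s(Mv+f),
\]
then $v\in\W(J)$.
\end{lemma}

\begin{proof}
Put $\delta(J')=\|b\|_{5,J'}+\|w\|_{5,J'}+\|M\|_{5/2,J'}+\|\nabla w\|_{\Y(J')}$. By dominated convergence, $\delta(J')\to0$ uniformly as $|J'|\to0$. Subdividing $J$ and restarting, we may assume that $|J|\le1$ and that $\delta=\delta(J)$ is small.

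The right-hand side is an affine function of $v$. By Proposition~\ref{prop:local}(i), its linear part has norm at most $C\delta$ on $L^5(J\times\R^3)$. For $V\in\W(J)$, this linear part equals $-\mathcal H_s[(b\cdot\nabla)V+(V\cdot\nabla)w+MV]$. By Lemma~\ref{lem:product} the bracket has $L^2$ norm at most $C\delta\|V\|_{\W(J)}$. The heat equation satisfies
\[
\|S(\cdot-s)v_s+\mathcal H_sf\|_{\W(J)}\le C(\|v_s\|_{H^1}+\|f\|_{2,J}).
\]
So the affine map is a contraction on both $\W(J)$ and $L^5(J\times\R^3)$. The first space is contained in the second, and the two fixed points coincide.
\end{proof}

We turn to the stochastic Stokes equation on a fixed interval $[0,T]$. An \emph{input} is a triple $\f=(a,\Phi,\Psi)$, not necessarily solenoidal, with $a$ $\mathcal F_0$-measurable, $\Phi$ and $\Psi$ predictable, and
\[
\mathcal I(\f):=\E\|a\|_3^3+\E\int_0^T\bigl(\|\Phi\|_{\gamma(\U;L^3)}^3+\|\Psi\|_{\mathcal J}^3\bigr)\dd t<\infty .
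\]
Its Stokes evolution is
\[
h[\f](t)=S(t)\LP a+\int_0^tS(t-s)\LP\Phi\dd W+\int_0^t\!\!\int_ZS(t-s)\LP\Psi\,\tN(\mathrm ds,\mathrm dz).
\]
By \cite[Theorem 3.5]{PK}, this process has paths in $\X_T$, and
\begin{equation}\label{eq:stokes}
\E\|h[\f]\|_{\X_T}^3\le C_T\,\mathcal I(\f).
\end{equation}
The stopped form of that theorem shows that inputs which agree up to a stopping time have the same evolution up to and including that time.

Define the pointwise amplitudes $\phi=(\sum_k|\Phi e_k|^2)^{1/2}$ and $\psi=(\int_Z|\Psi|^2\dd\mu)^{1/2}$. For $p=2,3,4$ put
\[
\A_p(\f;t)=\E\|a\|_p^p+\E\int_0^t\Bigl(\|\phi\|_p^p+\|\psi\|_p^p+\int_Z\|\Psi\|_p^p\dd\mu\Bigr)\dd s,\qquad\A_p(\f)=\A_p(\f;T).
\]
The norms $\|\phi\|_3$ and $\|\Phi\|_{\gamma(\U;L^3)}$ are equivalent, and $\|\psi\|_3\le\|\Psi\|_{L^2(Z;L^3)}$ by Minkowski's inequality. A bounded operator on $L^p$ extends to Hilbert-valued functions. Hence applying $S(t)$ or $\LP$ increases $\|\phi\|_p$, $\|\psi\|_p$ and $\A_p$ by at most a constant factor.

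\begin{lemma}[Square function and fixed-time bounds]\label{lem:stokes}
Let $\f$ be an input and $h=h[\f]$. Then $\nabla h\in L^3_xL^2_t([0,T])$ almost surely, and
\begin{equation}\label{eq:fixed}
\E\|h(t)\|_p^p\le C_T\A_p(\f;t)\qquad(p=3,4,\quad t\le T).
\end{equation}
\end{lemma}

\begin{proof}
The space $X=L^3_xL^2_t([0,T])$ is UMD and has martingale type $2$. For $b\in L^3$ define $(\Lambda_sb)(t)=\mathbf 1_{\{t>s\}}\nabla S(t-s)\LP b$. The Littlewood--Paley inequality \cite[Chapter I]{Stein},
\[
\Bigl\|\Bigl(\int_0^\infty|\nabla S(t)b|^2\dd t\Bigr)^{1/2}\Bigr\|_3\le C\|b\|_3,
\]
shows that the strongly continuous family $\Lambda_s:L^3\to X$ is uniformly bounded. In such a space, predictable integrands that are square integrable in $\gamma(\U;X)$, respectively $L^2(Z;X)$, are stochastically integrable \cite{NVW,BH}. Thus
\[
\Xi=\Lambda_0a+\int_0^T\Lambda_s\Phi\dd W+\int_0^T\!\!\int_Z\Lambda_s\Psi\,\tN(\mathrm ds,\mathrm dz)
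\]
is an $X$-valued random variable. For a matrix field $\varphi\in C_c^\infty((0,T)\times\R^3)$, the stochastic Fubini theorem gives $\iint\Xi:\varphi=-\iint h\cdot\diver\varphi$ almost surely. A countable dense family of $\varphi$ yields $\nabla h=\Xi$.

For \eqref{eq:fixed}, fix $\epsilon>0$ and $x$. Then $(S(\epsilon)h(t))(x)$ is the sum of an initial term and two $\R^3$-valued stochastic integrals. Write $P_s=S(t-s+\epsilon)\LP$. By the Burkholder--Davis--Gundy inequality, Kunita's inequality \cite[Theorem 4.4.23]{Applebaum} and H\"older's inequality in time, the $p$th moment of the stochastic integrals is at most
\[
C_T\E\int_0^t\Bigl[\Bigl(\sum_k|P_s\Phi e_k|^2\Bigr)^{p/2}+\Bigl(\int_Z|P_s\Psi|^2\dd\mu\Bigr)^{p/2}+\int_Z|P_s\Psi|^p\dd\mu\Bigr](x)\dd s .
\]
Integrate in $x$, use the uniform boundedness of $P_s$ on Hilbert-valued $L^p$, and let $\epsilon\downarrow0$ by Fatou's lemma.
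\end{proof}

\section{Pathwise critical theory}\label{sec:4}

The next theorem is deterministic. By Lemma~\ref{lem:stokes}, it applies to almost every path of $h[\f]$.

\begin{theorem}[Regularity under critical perturbations]\label{thm:path}
Assume $(\mathrm T_+)$ and condition \textup{(a)} or \textup{(b)} of Theorem~\ref{thm:global}. Let $h\in\X_T$ with $\nabla h\in L^3_xL^2_t([0,T])$. Then the equation
\begin{equation}\label{eq:path}
u=h-\D_0(u)
\end{equation}
has a solution $u=\mathcal S(h)\in\X_T$. For each $t\le T$ it is the only solution in $L^5([0,t]\times\R^3)$. If $h_n$ satisfy the same assumptions and $\|h_n-h\|_{5,[0,T]}\to0$, then $\mathcal S(h_n)-h_n\to\mathcal S(h)-h$ in $\X_T$.
\end{theorem}

\begin{proof}
By \eqref{eq:lip}, the contraction principle gives uniqueness in $L^5$ and existence for a short time. Let $\tau$ be the supremum of the times $t\le T$ for which an $L^5$ solution exists on $[0,t]$, and put $R=u-h$. It suffices to show that
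\begin{equation}\label{eq:goal}
\|u\|_{5,[0,\tau)}<\infty .
\end{equation}
Indeed, $R$ then extends continuously to $[0,\tau]$. If $\tau<T$, we could continue the solution by solving $u=h+S(\cdot-\tau)R(\tau)-\D_\tau(u)$ for a short time.

\emph{Step 1: splitting near $\tau$.} Let $\varepsilon\in(0,1)$ be small, depending only on $\nu$ and $g$. Choose a solenoidal $a\in C_c^\infty$ with $\|h(\tau-)-a\|_3<\varepsilon/2$. For $s<\tau$ put $I=[s,\tau)$ and $y=h-S(\cdot-s)a$.

As $s\uparrow\tau$, the quantity $\sup_I\|y\|_3$ tends to $\|h(\tau-)-a\|_3$. The norms $\|y\|_{5,I}$ and $\|\nabla y\|_{L^3_xL^2_t(I)}$ tend to zero by dominated convergence. By Lemma~\ref{lem:duhamel}, $R(s)\in H^1_\sigma$ for almost every $s<\tau$. We can therefore fix $s$ with
\[
\tau-s\le\varepsilon,\qquad\|y\|_{\X(I)}+\|\nabla y\|_{L^3_xL^2_t(I)}\le\varepsilon,\qquad v_s:=R(s)+a\in H^1_\sigma .
\]
By \eqref{eq:lip} and \eqref{eq:grad}, the equation $w=y-\D_s(w)$ has a solution on $I$ with
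\begin{equation}\label{eq:w}
\|w\|_{\X(I)}+\|\nabla w\|_{\Y(I)}\le2\varepsilon .
\end{equation}
The difference $v=u-w$ satisfies
\[
v=S(\cdot-s)v_s-\mathcal K_s(u\otimes v+v\otimes w)-\mathcal H_s\bigl(\T(u)-\T(w)\bigr).
\]
By \eqref{eq:t1}, $\T(u)-\T(w)=Mv$ for a measurable matrix field with $|M|\le C(|u|^2+|w|^2)$. Lemma~\ref{lem:persist} shows that $v\in\W(J)$ for every $J=[s,s']$ with $s'<\tau$.

\emph{Step 2: the error terms.} Fix such a $J$ and set
\[
\mathcal E=\|v\|_{\W(J)}^2+\int_JQ(v)\dd t .
\]
This is finite, because $Q(v)\le C\|v\|_{H^1}^2\|v\|_{H^2}^2$. In $L^2(J\times\R^3)$ we have
\begin{equation}\label{eq:v}
\partial_tv=\nu\Delta v-\LP\bigl[(v\cdot\nabla)v+\T_0(v)+f\bigr],
\end{equation}
where
\[
f=(w\cdot\nabla)v+(v\cdot\nabla)w+\bigl[\T(v+w)-\T(v)-\T(w)\bigr]+\bigl[\T(v)-\T_0(v)\bigr].
\]
H\"older's inequality, Lemma~\ref{lem:product} and \eqref{eq:g0} give
\begin{align*}
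\|(w\cdot\nabla)v\|_{2,J}&\le\|w\|_{5,J}\|\nabla v\|_{10/3,J},&
\|(v\cdot\nabla)w\|_{2,J}&\le C\|\nabla w\|_{\Y(J)}\|v\|_{\W(J)},\\
\bigl\||v||w|^2\bigr\|_{2,J}&\le\|w\|_{5,J}^2\|v\|_{10,J},&
\bigl\||v|^2|w|\bigr\|_{2,J}^2&\le\sup_J\|w\|_3^2\int_J\|v\|_{12}^4\dd t,
\end{align*}
and $\|\T(v)-\T_0(v)\|_{2,J}^2\le C|J|\sup_J\|v\|_2^2$. Combining these with \eqref{eq:t2}, \eqref{eq:L12} and \eqref{eq:w}, we obtain
\begin{equation}\label{eq:f}
\|f\|_{2,J}^2\le C\varepsilon\,\mathcal E .
\end{equation}

\emph{Step 3: two energy estimates.} Test \eqref{eq:v} with $-\Delta v$. By \eqref{eq:coercive} and Young's inequality,
\[
\sup_J\|\nabla v\|_2^2+\int_J\bigl(\|\Delta v\|_2^2+Q(v)\bigr)\dd t\le C\bigl(\|\nabla v_s\|_2^2+\|f\|_{2,J}^2\bigr).
\]
Next test \eqref{eq:v} with $\partial_tv$. Since $\T_0(v)\in L^\infty(J;L^2)$, the chain rule applies and gives
\[
\|\partial_tv\|_2^2+\frac{\mathrm d}{\mathrm dt}\V(v)=\bigl(\nu\Delta v-(v\cdot\nabla)v-f,\partial_tv\bigr).
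\]
Hence
\[
\|\partial_tv\|_{2,J}^2\le2\V(v_s)+C\int_J\bigl(\|\Delta v\|_2^2+Q(v)+\|f\|_2^2\bigr)\dd t .
\]
Also $\sup_J\|v\|_2\le\|v_s\|_2+\|\partial_tv\|_{2,J}$. Together with \eqref{eq:f}, these estimates yield
\[
\mathcal E\le C\bigl(\|v_s\|_{H^1}^2+\|v_s\|_4^4\bigr)+C\varepsilon\,\mathcal E ,
\]
with $C$ depending only on $\nu$ and $g$. We choose $\varepsilon$ in Step 1 so that $C\varepsilon\le\frac12$. Then $\mathcal E$ is bounded independently of $s'$. So $v$ is bounded in $H^1\subset L^5$ on $I$, and \eqref{eq:goal} follows from $u=v+w$.

\emph{Step 4: continuity.} Let $d_n=\mathcal S(h_n)-u$. Divide $[0,T]$ into finitely many intervals $[t_j,t_{j+1}]$ on which the $L^5$ norm of $u$ is at most a small constant $\delta$. Suppose that $\|d_n\|_{5,[0,t_j]}\to0$, and put $x_n(t)=\|d_n\|_{5,[t_j,t]}$ for $t\le t_{j+1}$. Splitting the Duhamel integrals at $t_j$ and using \eqref{eq:lip} gives
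\[
x_n\le o(1)+C\bigl(\delta+x_n+x_n^2\bigr)x_n .
\]
Take $C\delta\le\frac12$. Since $x_n$ is continuous and $x_n(t_j)=0$, it follows that $x_n(t_{j+1})\to0$. By induction $d_n\to0$ in $L^5$, and \eqref{eq:lip} completes the proof.
\end{proof}

The continuity statement, applied on each interval $[0,t]$, shows that $\mathcal S(h[\f])$ is adapted.

\section{Amplitude decomposition and finite-energy remainder}\label{sec:5}

To apply Theorem~\ref{thm:path} to a solution of \eqref{eq:main}, we must show that its noise coefficients form an input up to the lifetime. For an input $\f$ and $\lambda>0$, define its low-amplitude part by
\[
\f_\lambda=\bigl(a\mathbf 1_{\{|a|\le\lambda\}},\ \Phi\mathbf 1_{\{\phi\le\lambda\}},\ \Psi\mathbf 1_{\{\psi\le\lambda,\ |\Psi|\le\lambda\}}\bigr).
\]
The indicators act pointwise in $x$, and $\f_\lambda=(a_\lambda,\Phi_\lambda,\Psi_\lambda)$ is again an input.

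\begin{lemma}[Splitting an input]\label{lem:split}
We have $\A_3(\f_\lambda;t)\le\A_3(\f;t)$ and
\[
\sum_{\lambda\in2^{\mathbb Z}}\bigl[\lambda\,\A_2(\f-\f_\lambda;t)+\lambda^{-1}\A_4(\f_\lambda;t)\bigr]\le C\A_3(\f;t).
\]
\end{lemma}

\begin{proof}
The first claim is immediate. The jump amplitude of $\f_\lambda$ is at most $\psi\mathbf 1_{\{\psi\le\lambda\}}$, and
\[
\int_Z|\Psi-\Psi_\lambda|^2\dd\mu\le\psi^2\mathbf 1_{\{\psi>\lambda\}}+\int_Z|\Psi|^2\mathbf 1_{\{|\Psi|>\lambda\}}\dd\mu .
\]
Now apply the dyadic bounds $\sum_{\lambda<r}\lambda r^2\le2r^3$ and $\sum_{\lambda\ge r}\lambda^{-1}r^4\le2r^3$ to $r=|a|,\phi,\psi,|\Psi|$, and integrate.
\end{proof}

The next estimate holds for every $\beta_g>0$.

\begin{proposition}[Integrability up to the lifetime]\label{prop:apriori}
Assume $(\mathrm T_+)$ and \textup{(L)}. Every local solution with lifetime $\zeta$ satisfies
\[
\E\int_0^{T\wedge\zeta}\|u(t)\|_3^3\dd t\le C_T\bigl(1+\E\|u_0\|_3^3\bigr).
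\]
\end{proposition}

\begin{proof}
We may assume $m:=1+\E\|u_0\|_3^3<\infty$. Fix an admissible $\beta$ and set
\[
\theta=T\wedge\tau_n\wedge\inf\Bigl\{t:\int_0^{t\wedge\tau_n}\|u\|_3^3\dd s\ge n\Bigr\},\qquad Y(t)=\E\int_0^{t\wedge\theta}\|u\|_3^3\dd s\le n .
\]
By (L), $\f=(u_0,\mathbf 1_{(0,\theta]}\Sigma(\cdot,u_-),\mathbf 1_{(0,\theta]}\mathcal G(\cdot,u_-,\cdot))$ is an input, and
\begin{equation}\label{eq:A}
A(t):=\A_3(\f;t)\le C_T\bigl(m+Y(t)\bigr).
\end{equation}
Split $\f$ at level $\lambda=1$ and put $b=h[\f_1]$. Lemma~\ref{lem:split} and \eqref{eq:fixed} give
\begin{equation}\label{eq:b}
\A_2(\f-\f_1;t)+\E\|b(t)\|_3^3+\E\|b(t)\|_4^4\le C_TA(t).
\end{equation}

On $[0,\theta]$ the remainder $v=u-b$ equals $h[\f-\f_1]-\D_0(u)$. The first term solves the Stokes equation with a square-integrable $L^2$-valued datum and noise. The second is covered by Lemma~\ref{lem:duhamel}. Hence $v$ is c\`adl\`ag in $L^2_\sigma$, belongs to $L^2(0,\theta;H^1_\sigma)$, and satisfies
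\[
\mathrm dv=\bigl[\nu\Delta v-\LP\diver(u\otimes u)-\LP\T(u)\bigr]\dd t+\LP(\Phi-\Phi_1)\dd W+\int_Z\LP(\Psi-\Psi_1)\,\tN(\mathrm dt,\mathrm dz),
\]
with drift in $L^2(0,\theta;H^{-1})$. The It\^o formula for $\|v\|_2^2$ in the triple $H^1\subset L^2\subset H^{-1}$ therefore applies \cite{GK}.

Since $u\in L^3_\sigma$ and $v\in H^1$, we have $\int(u\cdot\nabla)v\cdot v=0$. Thus
\[
-\langle\diver(u\otimes u),v\rangle=\int(u\cdot\nabla)v\cdot b\le\nu\|\nabla v\|_2^2+\frac1{4\nu}\int|u|^2|b|^2 .
\]
Pointwise, $\T(u)\cdot v\ge(\beta|u|^2-c)|v|^2-C|u|^2|b||v|$. Insert $u=v+b$ and use Young's inequality to get
\[
\frac1{4\nu}|u|^2|b|^2-\T(u)\cdot v\le-\frac\beta2|v|^4+c|v|^2+C|b|^4 .
\]
Apply It\^o's formula to $e^{-2ct}\|v\|_2^2$, localize the martingale, and take expectations. The initial term and the quadratic variation contribute at most $\A_2(\f-\f_1;t)$. By Fatou's lemma and \eqref{eq:b},
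\begin{equation}\label{eq:energy}
\E\|v(t\wedge\theta)\|_2^2+\E\int_0^{t\wedge\theta}\|v\|_4^4\dd s\le C_TA(t).
\end{equation}

For $\delta>0$ we have $|u|^3\le4|b|^3+\delta|v|^4+4\delta^{-1}|v|^2$. So \eqref{eq:b} and \eqref{eq:energy} imply
\[
Y(t)\le C_T\delta A(t)+C_T(1+\delta^{-1})\int_0^tA(s)\dd s .
\]
Insert \eqref{eq:A} and choose $\delta$ small enough to absorb $Y(t)$. Gronwall's lemma gives $Y(T)\le C_Tm$, uniformly in $n$. Since $\theta\to T\wedge\zeta$ as $n\to\infty$, Fatou's lemma completes the proof.
\end{proof}

\section{Global continuation and critical moments}\label{sec:6}

\begin{proof}[Proof of Theorem~\ref{thm:global}: existence and uniqueness]
Let $u$ be the maximal solution and fix $T$. Suppose first that $\E\|u_0\|_3^3<\infty$. The set $(0,\tau_*)=\bigcup_n(0,\tau_n]$ is predictable. By (L) and Proposition~\ref{prop:apriori},
\begin{equation}\label{eq:input}
\f=\bigl(u_0,\ \mathbf 1_{(0,\tau_*)}\Sigma(\cdot,u_-),\ \mathbf 1_{(0,\tau_*)}\mathcal G(\cdot,u_-,\cdot)\bigr)
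\end{equation}
is an input on the whole of $[0,T]$. By \eqref{eq:stokes} and Lemma~\ref{lem:stokes}, Theorem~\ref{thm:path} applies to almost every path of $h=h[\f]$. On each interval $[0,T\wedge\tau_n]$ the path of $u$ solves \eqref{eq:path}, so it equals $\mathcal S(h)$ there. Hence
\begin{equation}\label{eq:finite}
\int_0^{T\wedge\tau_*}\|u\|_5^5\dd t<\infty\qquad\text{almost surely}.
\end{equation}

For general $u_0$, let $\Omega_k=\{\|u_0\|_3\le k\}\in\mathcal F_0$. Then $\mathbf 1_{\Omega_k}u$ is a local solution with lifetime $\tau_*$, bounded datum, and coefficients $\mathbf 1_{\Omega_k}\Sigma$, $\mathbf 1_{\Omega_k}\mathcal G$. The preceding argument did not use maximality, so \eqref{eq:finite} holds on each $\Omega_k$, and hence almost surely.

Proposition~\ref{prop:local}(ii) now gives $\P(\tau_*\le T)=0$ for every $T$, as well as uniqueness. The bound \eqref{eq:intbound} is Proposition~\ref{prop:apriori}.
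\end{proof}

For the rest of this section assume $\nu\beta_g>1/4$, and fix an admissible $\beta>1/(4\nu)$ with $g_0$ as in \eqref{eq:g0}. Call an input \emph{regular} if it has the form $S(\epsilon)\mathbf k$, where $\epsilon>0$ and the input $\mathbf k$ vanishes outside a fixed ball of $\R^3$.

\begin{lemma}[Endpoint estimates]\label{lem:endpoints}
Let $\f,\f'$ be regular inputs, and put $u=\mathcal S(h[\f])$ and $u'=\mathcal S(h[\f'])$. Then
\begin{align}
\E\Bigl[\sup_{t\le T}\|u-u'\|_2^2+\int_0^T\|u-u'\|_6^2\dd t\Bigr]&\le C_T\A_2(\f-\f'),\label{eq:e2}\\
\E\Bigl[\sup_{t\le T}\|u\|_4^4+\int_0^T\|u\|_{12}^4\dd t\Bigr]&\le C_T\A_4(\f).\label{eq:e4}
\end{align}
\end{lemma}

\begin{proof}
A regular input is square integrable with values in every $H^k$, so $h=h[\f]$ is c\`adl\`ag in every $H^k$. Apply Lemma~\ref{lem:persist} to $u-h$, with
\[
b=u,\qquad w=0,\qquad M=g(|u|^2)I,\qquad f=(u\cdot\nabla)h+g(|u|^2)h .
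\]
Here $f\in L^2$ because $u\in L^5$, $\nabla h\in L^{10/3}$ and $h\in L^{10}$ in space--time. We obtain $u-h\in\W([0,T])$. Hence $u$ is c\`adl\`ag in $H^1$, lies in $L^2(0,T;H^2)$, and is an $L^2$-valued semimartingale with drift
\[
F(u)=\nu\Delta u-\LP\bigl[(u\cdot\nabla)u+\T(u)\bigr]\in L^2(0,T;L^2).
\]
The same holds for $u'$.

\emph{Step 1: the $L^2$ estimate.} Put $d=u-u'$ and $m=(u+u')/2$. The difference of the convection terms is $(m\cdot\nabla)d+(d\cdot\nabla)m$. By \eqref{eq:t3},
\begin{equation}\label{eq:mono}
\begin{aligned}
(F(u)-F(u'),d)&\le-\nu\|\nabla d\|_2^2+\|\nabla d\|_2\bigl\||m||d|\bigr\|_2-\beta\bigl\||m||d|\bigr\|_2^2+c\|d\|_2^2\\
&\le-\Bigl(\nu-\frac1{4\beta}\Bigr)\|\nabla d\|_2^2+c\|d\|_2^2 .
\end{aligned}
\end{equation}
It\^o's formula for $\|d\|_2^2$ and the Burkholder--Davis--Gundy, Gronwall and Sobolev inequalities give \eqref{eq:e2}.

\emph{Step 2: the $L^4$ estimate.} Assume $\A_4(\f)<\infty$. Since $\LP$ is an orthogonal projection and is bounded on $L^4$, \eqref{eq:parts} and \eqref{eq:g0} give
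\begin{align*}
(\T_0(u),F(u))&\le-\nu\beta Q(u)-\|\LP\T_0(u)\|_2^2+\|\LP\T_0(u)\|_2\,Q(u)^{1/2}+C\|u\|_4^4\\
&\le-\bigl(\nu\beta-\tfrac14\bigr)Q(u)+C\|u\|_4^4 .
\end{align*}
Apply the Hilbert-space It\^o formula to $\V(S(\epsilon)u)$ and let $\epsilon\downarrow0$. The limit is justified because $S(\epsilon)u\to u$ in $H^1$ uniformly in time, so that $\T_0(S(\epsilon)u)\to\T_0(u)$ uniformly in $L^2$. The second-order terms are dominated using $|D^2G(a)|\le C|a|^2$. We obtain
\[
\V(u(t))+\bigl(\nu\beta-\tfrac14\bigr)\int_0^tQ(u)\dd s\le\V(\LP a)+C\int_0^t\|u\|_4^4\dd s+K(t)+L(t).
\]
Here $K$ is the increasing process formed by the second-order terms, and
\[
L(t)=\int_0^t(\T_0(u_-),\LP\Phi\dd W)+\int_0^t\!\!\int_Z(\T_0(u_-),\LP\Psi)\,\tN(\mathrm ds,\mathrm dz).
\]
Taylor's formula gives $0\le G(x+y)-G(x)-\T_0(x)\cdot y\le C(|x|^2|y|^2+|y|^4)$. So for a stopping time $\sigma\le T$, compensation and Young's inequality yield
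\[
\E K(\sigma)\le C\,\E\int_0^\sigma\|u\|_4^4\dd s+C\A_4(\f).
\]
By the Minkowski and H\"older inequalities, the predictable bracket of $L$ satisfies
\[
\langle L\rangle_\sigma\le C\int_0^\sigma\|u_-\|_4^6\bigl(\|\phi\|_4^2+\|\psi\|_4^2\bigr)\dd s .
\]
Lenglart's inequality and Young's inequality then give, for $\delta>0$,
\[
\E\sup_{t\le\sigma}|L(t)|\le3\,\E\langle L\rangle_\sigma^{1/2}\le\delta\,\E\sup_{t<\sigma}\|u\|_4^4+C_{\delta,T}\A_4(\f).
\]
Take $\sigma=t\wedge\inf\{s:\|u(s)\|_4\ge n\}$, so that the right-hand sides are finite. Use \eqref{eq:V}, absorb the term with $\delta$, and apply Gronwall's lemma. Letting $n\to\infty$ and using \eqref{eq:L12} proves \eqref{eq:e4}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moment}]
We show that every input satisfies
\begin{equation}\label{eq:linear}
\E\|\mathcal S(h[\f])\|_{\X_T}^3\le C_T\A_3(\f).
\end{equation}
For the input \eqref{eq:input}, this gives the theorem by (L) and \eqref{eq:intbound}.

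First let $\f=S(\epsilon)\mathbf k$ be regular and $u=\mathcal S(h[\f])$. For $\lambda\in2^{\mathbb Z}$ let $u^\lambda$ be the solution associated with the regular input $S(\epsilon)\mathbf k_\lambda$. Where $|u|>2\lambda$, either $|u-u^\lambda|>\lambda$ or $|u^\lambda|>\lambda$. For $j\in\{1,3\}$, subadditivity of $r\mapsto r^{1/j}$ and Chebyshev's inequality give, at each time,
\[
\|u\|_{3j}^3\le C\sum_\lambda\lambda^3\bigl|\{|u|>2\lambda\}\bigr|^{1/j}
\le C\sum_\lambda\bigl(\lambda\|u-u^\lambda\|_{2j}^2+\lambda^{-1}\|u^\lambda\|_{4j}^4\bigr).
\]
Take the supremum in time when $j=1$, and integrate in time when $j=3$. Lemmas~\ref{lem:endpoints} and~\ref{lem:split} yield
\[
\E\Bigl[\sup_{t\le T}\|u\|_3^3+\int_0^T\|u\|_9^3\dd t\Bigr]\le C_T\A_3(\mathbf k).
\]
Since $\|u\|_5^5\le\|u\|_3^2\|u\|_9^3$, the bracket also dominates $\|u\|_{5,[0,T]}^3$. Thus $\E\|u\|_{\X_T}^3\le C_T\A_3(\mathbf k)$.

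For a general input put $\f^n=S(1/n)(\mathbf 1_{\{|x|\le n\}}\f)$. We have just shown that $\E\|\mathcal S(h[\f^n])\|_{\X_T}^3\le C_T\A_3(\f)$. By dominated convergence, $\mathcal I(\f^n-\f)\to0$. By \eqref{eq:stokes}, a subsequence of $h[\f^n]$ converges to $h[\f]$ in $\X_T$ almost surely. The continuity in Theorem~\ref{thm:path} and Fatou's lemma give \eqref{eq:linear}.
\end{proof}

\section{Stability and examples}\label{sec:7}

\begin{proof}[Proof of Theorem~\ref{thm:global}: continuous dependence]
Once solutions are global, the argument of \cite[Section 7]{PK} applies; we recall it. Use Proposition~\ref{prop:local}(iii) for the pair $u,u^n$, with $M=2r+1$. If $\|u\|_{\X_T}\le r$ and $\rho<T$, then $\|u^n-u\|_{\X_\rho}\ge1$. So for $0<\epsilon\le1$, the conditional Markov inequality gives
\[
\P\bigl(\|u^n-u\|_{\X_T}>\epsilon\bigr)\le\P\bigl(\|u\|_{\X_T}>r\bigr)+\E\min\bigl\{1,\,C_{T,M}\epsilon^{-3}\|u_0^n-u_0\|_3^3\bigr\}.
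\]
Let $n\to\infty$ and then $r\to\infty$.
\end{proof}

\begin{example}[Noise without smoothing]
Let $\sigma_k:\R^3\times\R^3\to\R^3$ be measurable, with
\[
\sum_k|\sigma_k(x,a)-\sigma_k(x,b)|^2\le C|a-b|^2,\qquad\Bigl(\sum_k|\sigma_k(\cdot,0)|^2\Bigr)^{1/2}\in L^3 .
\]
Let $Z=\R\setminus\{0\}$ with $\int_Z(|z|^2+|z|^3)\dd\mu<\infty$, and let $\ell\in\R$ and $\xi\in E$. Then
\[
\Sigma(v)e_k=\LP\bigl[\sigma_k(\cdot,v(\cdot))\bigr],\qquad\mathcal G(v,z)=z(\ell v+\xi)
\]
satisfy (L), by the square-function description of $\gamma(\U;L^3)$. This class contains linear multiplicative noise of any intensity, and additive noise with any profile in $E$.

The remainder $u-S(\cdot)u_0$ has finite energy under (G) \cite{PK}, but this can fail under (L) alone. If $\ell=0$ and $\xi\notin L^2$, its jumps are nonzero multiples of $\xi$. What remains true, by Lemma~\ref{lem:duhamel}, is that $u$ differs from its full stochastic Stokes part by an element of $C([0,T];L^2_\sigma)\cap L^2(0,T;H^1_\sigma)$.
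\end{example}

The next example shows that global monotonicity in $L^2$ cannot reach the range $\nu\beta<1/4$. It is also the reason why our proof of Theorem~\ref{thm:moment} stops at $1/4$.

\begin{example}[Failure of monotonicity below $1/4$]
Let $g(r)=\beta r$ with $4\nu\beta<1$. Then there is no constant $c$ such that
\[
(F(u)-F(u'),u-u')\le c\|u-u'\|_2^2
\]
for all solenoidal $u,u'\in C_c^\infty$.
\end{example}

\begin{proof}
Under the scaling $u\mapsto\lambda u(\lambda\,\cdot)$, the two sides are multiplied by $\lambda$ and $\lambda^{-1}$. So it suffices to make the left side positive. In cylindrical coordinates, let $d=\varphi(r,x_3)e_\theta$ with $\varphi$ smooth and compactly supported in $\{r>0\}$. Cutting off the vector potential $x_3e_\theta/(2\beta r)$ gives a solenoidal $m\in C_c^\infty$ that equals $-e_r/(2\beta r)$ near the support of $d$. For $u=m+\epsilon d/2$ and $u'=m-\epsilon d/2$, using $m\cdot d=0$, we find
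\begin{align*}
\lim_{\epsilon\to0}\epsilon^{-2}(F(u)-F(u'),u-u')
&=-\int\nu|\nabla d|^2+(d\cdot\nabla)m\cdot d+\beta|m|^2|d|^2\dd x\\
&=\int\Bigl(\frac1{4\beta}-\nu\Bigr)\frac{\varphi^2}{r^2}-\nu|\nabla\varphi|^2\dd x .
\end{align*}
Take $\varphi=\chi(L^{-1}\log r)\chi(x_3/L')$ with $0\ne\chi\in C_c^\infty(\R)$. As $L'\to\infty$ and then $L\to\infty$, the ratio of $\int|\nabla\varphi|^2$ to $\int\varphi^2/r^2$ tends to zero. The integral is then positive.
\end{proof}

\begin{example}[Taming cannot be omitted]\label{ex:untamed}
Let $g=0$ and $\nu=1$. By \cite{OpenAI}, in the form of \cite[Corollary 1.3]{LR}, there is a force $f\in C_c^\infty(\R^3\times(0,\infty))$ with the following property. The Navier--Stokes solution $U$ starting from rest is smooth on $[0,1)$, has support in a fixed compact set, and is unbounded as $t\uparrow1$. By the Ladyzhenskaya--Prodi--Serrin criterion, $U\notin L^5((0,1)\times\R^3)$.

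Let $Z$ be one point of mass one, and take $u_0=0$, $\Sigma=0$ and $\mathcal G=-\LP f$. Hypothesis (L) holds. Before the first jump, the compensator acts as the force $\LP f$, so $u=U$ by uniqueness. No jump occurs in $[0,1]$ with probability $e^{-1}$. Hence $\P(\tau_*\le1)\ge e^{-1}$.
\end{example}

\end{document}
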